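\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\defn}{\textbf}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Lie}{\mathsf{Lie}_{\K}}
\newcommand{\qLie}{\mathsf{qLie}_{\K}}
\newcommand{\Vect}{\mathsf{Vect}_{\K}}
\newcommand{\End}{\mathit{End}}
\newcommand{\Rep}{\mathit{Rep}}
\newcommand{\Hom}{\mathit{Hom}}
\newcommand{\kar}{\mathit{char}}

\begin{document}

\title{Representable representations and the pentagon equation}
\author{Claude}
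\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia-Mart\'inez, Tsishyn, Van der Linden and Vienne proved, by means of large Gr\"obner basis computations, that over an infinite field of characteristic different from $2$ the Lie algebras form the only non-abelian variety of non-associative algebras with representable representations. We give a short proof by hand which treats all characteristics at once. The bilinear operations of such a variety form a vector space whose tensor square carries both an action of the symmetric group $S_3$ and a solution of the pentagon equation, and this forces the space to be a line. In characteristic $2$ the known statement needs a correction: the non-abelian varieties that occur are all those between Lie algebras and quasi-Lie algebras, and there are more than two of them.
\end{abstract}

\maketitle

\section*{Introduction}

To let a Lie algebra $B$ act on a vector space $X$ is to give a morphism of Lie algebras $B\to\gl(X)$. A single Lie algebra thus classifies all representations on $X$. One may ask for such a classifying object $[X]$ in any variety $\V$ of non-associative algebras over a field $\K$. When it exists for every $X$, the variety is said to have \emph{representable representations}. This is the restriction to abelian objects of the \emph{action representability} of Borceux, Janelidze and Kelly~\cite{BJK}.

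Garc\'ia-Mart\'inez, Tsishyn, Van der Linden and Vienne~\cite{GTVV} introduced this condition and found that, over an infinite field, it singles out Lie algebras. The hard step is to exclude a multiplication which is neither commutative nor anticommutative. For this they generate $224$ polynomial equations in $16$ unknowns and show by computer that there is no solution, with further computations in positive characteristic. They ask for a less computational argument in~\cite[6.5]{GTVV}. Mancini~\cite{Mancini} recently gave new proofs of the commutative and anticommutative cases for action representable varieties, but he relies on~\cite{GTVV} for the hard step. The related characterisations of Lie algebras in~\cite{GV,DG} use computer algebra as well.

In this article we do without computation, by never choosing coordinates. Let $M$ be the space of operations spanned by $xy$ and $yx$. In degree three, representability produces an operator $J$ on $M\otimes M$ with $J^3=1$. In degree four, it shows that a twist of $J$ solves the pentagon equation. This equation provides a common eigenvector $e\in M$, and then $J^2$ carries the line spanned by $e\otimes e$ onto a space whose dimension is a multiple of $\dim M$. So $\dim M=1$, and the same equations now say that the multiplication is anticommutative and satisfies the Jacobi identity.

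The outcome is Theorem~\ref{Main}: \emph{a non-abelian variety $\V$ over an infinite field has representable representations if and only if $\Lie\subseteq\V\subseteq\qLie$.} For $\kar(\K)\neq2$ this gives exactly the main theorem of~\cite{GTVV}. For $\kar(\K)=2$, it is asserted in~\cite[Theorem~6.1]{GTVV} that $\V$ must be one of the two extremes $\Lie$ and $\qLie$. That assertion is false as it stands (Example~\ref{Counterexample}), so our theorem replaces it with the exact list. It does hold for varieties defined by multilinear identities (Corollary~\ref{Three}).

Some of the ingredients are borrowed. Testing with square-zero actions of one-dimensional algebras, and the quotient used in Proposition~\ref{Triples}, are streamlined forms of ideas from~\cite{GTVV}. The proof of Lemma~\ref{Line} is a fragment of the construction of a Hopf algebra and its counit from a solution of the pentagon equation, due to Baaj and Skandalis~\cite{BS} and, over any field, to Davydov~\cite{Davydov} and Militaru~\cite{Militaru}. Our proof of Theorem~\ref{Main} quotes no result from these papers.

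\subsection*{Overview of the text}
Section~\ref{Preliminaries} fixes the notation and states the three classical facts we use. We construct $J$ in Section~\ref{Degree three} and derive the pentagon equation in Section~\ref{Degree four}. Section~\ref{Line section} deduces that $\V\subseteq\qLie$, and Section~\ref{Subvarieties} determines which subvarieties of $\qLie$ occur. Section~\ref{Conclusion} contains the main theorem, followed by remarks on finite fields and on algebras with several multiplications.

\section{Preliminaries}\label{Preliminaries}

\subsection{Varieties of algebras}
Throughout, $\K$ is an infinite field, an \defn{algebra} is a $\K$-vector space with a bilinear multiplication, and $\V$ is the class of all algebras satisfying some set of polynomial identities. As usual, we leave aside the trivial variety defined by $x=0$. The variety $\Vect$ of \defn{abelian} algebras is defined by $xy=0$. The variety $\qLie$ of \defn{quasi-Lie algebras} is defined by
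\[
xy+yx=0\qquad\text{and}\qquad x(yz)+y(zx)+z(xy)=0,
\]
and $\Lie$ by the further identity $xx=0$. These two coincide when $\kar(\K)\neq2$.

The \defn{type} of a monomial records how often each variable occurs in it, and a polynomial is \defn{homogeneous} if its monomials all have the same type. We use the following classical results.
\begin{enumerate}
\item Over an infinite field, the homogeneous components of an identity of $\V$ are identities of $\V$~\cite[Chapter~1]{ZSSS}. Hence free $\V$-algebras are graded by type, and $\Vect\subseteq\V$.
\item (Burnside, see~\cite{LR}.) If $Y$ is a vector space of finite dimension at least $2$ over an algebraically closed field, then every proper associative subalgebra of $\End(Y)$ leaves a non-zero proper subspace of $Y$ invariant.
\item (Poincar\'e--Birkhoff--Witt, see~\cite[Chapter~V]{Jacobson}.) Every Lie algebra embeds into $\gl(Y)$ for some vector space $Y$, for instance its enveloping algebra.
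\end{enumerate}

\subsection{The space of operations}
In the free $\V$-algebra on two generators $x$ and $y$, let $M$ be the span of $m=xy$ and $\bar m=yx$. Then $\dim M\leq2$, and $M=0$ only when $\V=\Vect$. Each $\alpha=rm+s\bar m\in M$ defines an operation $u\circ_\alpha v=r\,uv+s\,vu$ on every algebra in $\V$. Exchanging the generators gives a linear involution $\alpha\mapsto\bar\alpha$ of $M$, with $u\circ_{\bar\alpha}v=v\circ_\alpha u$.

For $t=\sum\alpha\otimes\beta\in M\otimes M$ we put
\[
L_t(x,y,z)=\sum(x\circ_\alpha y)\circ_\beta z,\qquad
R_t(x,y,z)=\sum x\circ_\alpha(y\circ_\beta z).
\]
The automorphisms $S(\alpha\otimes\beta)=\alpha\otimes\bar\beta$ and $C(\alpha\otimes\beta)=\beta\otimes\bar\alpha$ of $M\otimes M$ satisfy
\begin{equation}\label{SC}
R_t(x,y,z)=R_{St}(x,z,y)=L_{Ct}(y,z,x).
\end{equation}

\subsection{Representations}
A \defn{representation} of $B\in\V$ on a vector space $X$ is a pair of bilinear maps $B\times X\to X$ and $X\times B\to X$ such that the algebra $B\ltimes X$, which is $B\oplus X$ with the product
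\[
(b,x)(b',x')=(bb',\,bx'+xb'),
\]
belongs to $\V$. These are the Beck modules over $B$, or the split extensions of $B$ by the abelian algebra $X$ up to isomorphism. Pulling back along morphisms makes them into a contravariant functor $\Rep(\_,X)$, and $\V$ has \defn{representable representations} if this functor is representable for every $X$.

By the Yoneda lemma, this means that there is an algebra $[X]\in\V$ with a representation on $X$ such that each representation of an algebra $B$ on $X$ is \defn{classified} by a unique morphism $f\colon B\to[X]$, in the sense that $bx=f(b)x$ and $xb=xf(b)$. In particular, the identities of $\V$ hold in $[X]\ltimes X$.

\emph{In Sections~\ref{Degree three}, \ref{Degree four} and~\ref{Line section} we assume that $\V$ has representable representations and that $M\neq0$.}

\section{Identities of degree three}\label{Degree three}

The goal of this section is to show that $\V$ satisfies identities shaped like the Jacobi identity, and that these are governed by one operator. We first need a supply of elements of $[X]$.

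\begin{lemma}\label{Square zero}
Let $\varphi\colon M\to\End(X)$ be a linear map with $\varphi(\alpha)\varphi(\beta)=0$ for all $\alpha$, $\beta\in M$. Then there is $b\in[X]$ such that $b\circ_\alpha x=\varphi(\alpha)x$ for all $\alpha\in M$ and $x\in X$.
\end{lemma}
\begin{proof}
Define an algebra $E=\K b\oplus X$ by $bb=0$, $XX=0$, $bx=\varphi(m)x$ and $xb=\varphi(\bar m)x$. All products of three elements vanish in $E$, so to see that $E\in\V$ we only have to check the homogeneous identities of degree two. For $u=\lambda b+x$, $v=\mu b+y$ and $\alpha=rm+s\bar m$ we have
\[
r\,uv+s\,vu=\lambda\varphi(\alpha)y+\mu\varphi(\bar\alpha)x.
\]
If $r\,uv+s\,vu=0$ is an identity of $\V$, then $\alpha=0$, so it holds in $E$. If $uu=0$ is an identity of $\V$, then $m+\bar m=0$, so $uu=\lambda\varphi(m+\bar m)x=0$ in $E$. Thus $E$ is a representation of the abelian algebra $\K b$ on $X$. Take the image of $b$ under the classifying morphism.
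\end{proof}

\subsection{A test representation}\label{Test}
Let $T=T_0\oplus T_1\oplus T_2\oplus T_3$, where $T_k=M^{\otimes k}$, and write $x_0$ for $1\in\K=T_0$. By Lemma~\ref{Square zero}, there are $b_1$, $b_2$, $b_3\in[T]$ with
\[
b_k\circ_\alpha t=\alpha\otimes t\quad\text{for $t\in T_{k-1}$,}\qquad
b_k\circ_\alpha t=0\quad\text{for $t\in T_j$, $j\neq k-1$.}
\]
In particular, $R_t(b_2,b_1,x_0)=t$ and $R_t(b_1,b_2,x_0)=0$ for all $t\in M\otimes M$.

We call $(t,t',t'')\in(M\otimes M)^3$ a \defn{Jacobi triple} when $\V$ satisfies the identity
\begin{equation}\label{Jacobi}
R_t(x,y,z)+R_{t'}(y,z,x)+R_{t''}(z,x,y)=0.
\end{equation}

\begin{proposition}\label{Triples}
There is a linear operator $J$ on $M\otimes M$ such that the Jacobi triples are exactly the triples $(t,Jt,J^2t)$. It satisfies
\begin{equation}\label{S3}
J^3=1\qquad\text{and}\qquad SJS=J^2.
\end{equation}
\end{proposition}
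\begin{proof}
We first show that every $t$ starts a Jacobi triple. In the free $\V$-algebra $F$ on $x$, $y$, $z$, let $N$ be the span of the monomials which repeat a variable or contain one of $xy$, $yx$, $xz$, $zx$ as a subproduct. This is an ideal, graded by type. So $F/N=B\ltimes X$, where $B$ is the subalgebra generated by $y$ and $z$, and $X$ is the abelian ideal spanned by the monomials containing $x$. The space $X$ is spanned by $x$ and by monomials in all three variables, so $y$ and $z$ act on it as zero.

Let $f\colon B\to[X]$ classify this representation. The restriction of $f$ to the subalgebra $\K y$ classifies the zero representation, as does the zero morphism. Hence $f(y)=0$, and likewise $f(z)=0$. So $f=0$, all of $B$ acts as zero, and $R_t(x,y,z)\in N$. The multilinear component of $N$ consists of the elements $R_{t'}(y,z,x)+R_{t''}(z,x,y)$, which gives~\eqref{Jacobi} for suitable $t'$ and $t''$.

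Next, suppose that $(0,t',t'')$ is a Jacobi triple, so that $R_{t'}(y,z,x)+R_{St''}(z,y,x)=0$. Substituting $(b_2,b_1,x_0)$ and $(b_1,b_2,x_0)$ for $(y,z,x)$ yields $t'=0$ and $St''=0$. As the Jacobi triples form a vector space, $t$ determines $t'$ and $t''$ linearly. Put $Jt=t'$.

Finally, permuting the variables of~\eqref{Jacobi} cyclically shows that $(t',t'',t)$ is a Jacobi triple along with $(t,t',t'')$. Hence $t''=J^2t$ and $t=J^3t$. Exchanging $y$ and $z$ shows that $(St,St'',St')$ is one as well, whence $JS=SJ^2$.
\end{proof}

\section{The pentagon equation}\label{Degree four}

We now read~\eqref{Jacobi} as a rule for moving brackets, and apply it to a product of four factors in two ways. Define the invertible operators
\[
W=-JC^{-1}\qquad\text{and}\qquad W'=-SJ^2C^{-1}
\]
on $M\otimes M$. By~\eqref{SC}, the identity~\eqref{Jacobi} for the Jacobi triple starting with $C^{-1}t$ says that
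\begin{equation}\label{Rule}
L_t(y,z,x)=R_{Wt}(y,z,x)+R_{W't}(z,y,x).
\end{equation}
With the operations suppressed, this rewrites $(yz)x$ as $y(zx)+z(yx)$. We write $W_{ij}$ for $W$ acting on the factors $i$ and $j$ of $M^{\otimes3}$.

\begin{proposition}\label{Pentagon}
The operator $W$ satisfies the \defn{pentagon equation}
\begin{equation}\label{PE}
W_{12}W_{23}=W_{23}W_{13}W_{12}.
\end{equation}
\end{proposition}
\begin{proof}
We work in the algebra $[T]\ltimes T$ of~\ref{Test}. Each bracketing of the word $b_3b_2b_1x_0$ defines a linear map $M^{\otimes3}\to T$: given $\alpha\otimes\beta\otimes\gamma$, insert $\circ_\alpha$, $\circ_\beta$, $\circ_\gamma$ in the three gaps, from left to right. For the bracketing $b_3(b_2(b_1x_0))$, this map is the inclusion of $T_3=M^{\otimes 3}$. Consider the two routes
\begin{align*}
((b_3b_2)b_1)x_0&\xrightarrow{W_{23}}(b_3b_2)(b_1x_0)\xrightarrow{W_{12}}b_3(b_2(b_1x_0)),\\
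((b_3b_2)b_1)x_0&\xrightarrow{W_{12}}(b_3(b_2b_1))x_0\xrightarrow{W_{13}}b_3((b_2b_1)x_0)\xrightarrow{W_{23}}b_3(b_2(b_1x_0)).
\end{align*}
Each arrow applies~\eqref{Rule} and keeps only its first summand, which changes the tensor by the operator shown. The five discarded summands have the shapes
\begin{gather*}
b_1((b_3b_2)x_0),\qquad b_2(b_3(b_1x_0)),\\
(b_2(b_3b_1))x_0,\qquad (b_2b_1)(b_3x_0),\qquad b_3(b_1(b_2x_0)).
\end{gather*}
They all vanish, whatever operations are inserted. Indeed, $b_2x_0$, $b_3x_0$ and $b_3(b_1x_0)$ vanish by construction. By~\eqref{Rule}, so do $(b_3b_2)x_0$ and $(b_3b_1)x_0$, and then also $(b_2(b_3b_1))x_0$. Both sides of~\eqref{PE} are therefore equal to the map defined by $((b_3b_2)b_1)x_0$.
\end{proof}

\section{Anticommutativity and Jacobi}\label{Line section}

What remains of the hard step is linear algebra: the equations~\eqref{S3} and~\eqref{PE} cannot both hold when $M$ is a plane.

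\begin{lemma}\label{Line}
Let $Y$ be a two-dimensional vector space over an algebraically closed field, and let $W$ be an invertible operator on $Y\otimes Y$ satisfying~\eqref{PE}. Then $W(e\otimes Y)=e\otimes Y$ for some non-zero $e\in Y$.
\end{lemma}
\begin{proof}
Choose a basis $p_0=1$, $p_1$, $p_2$, $p_3$ of $\End(Y)$ and write $W=\sum_iq_i\otimes p_i$. The equation $W_{13}W_{12}=W_{23}^{-1}W_{12}W_{23}$ becomes
\[
\sum_{i,j}q_iq_j\otimes p_j\otimes p_i=q_0\otimes p_0\otimes p_0+\sum_{k\neq0}q_k\otimes W^{-1}(p_k\otimes1)W.
\]
Compare the coefficients of $p_j\otimes p_i$. Every $q_iq_j$ lies in the span $H$ of $q_0$, \dots, $q_3$, and it lies in the span $I$ of $q_1$, $q_2$, $q_3$ unless $i=j=0$. So $H$ is a subalgebra of $\End(Y)$, and $I$ is an ideal of $H$. Since the simple algebra $\End(Y)$ has no ideal of dimension $3$, we have $H\neq\End(Y)$. By Burnside's theorem the $q_i$ have a common eigenvector $e$. Then $W(e\otimes Y)\subseteq e\otimes Y$, with equality because $W$ is invertible.
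\end{proof}

\begin{proposition}\label{Inside qLie}
We have $\dim M=1$ and $\V\subseteq\qLie$.
\end{proposition}
\begin{proof}
Suppose that $\dim M=2$. Extend the scalars of $M$ to an algebraic closure of $\K$, which preserves~\eqref{S3} and~\eqref{PE}, and take $e\in M$ as in Lemma~\ref{Line}. Put
\[
P=M\otimes e,\qquad Q=e\otimes M,\qquad\text{so that}\qquad CP=Q,\quad WQ=Q,\quad SQ=Q.
\]
Since $J=-WC$, we have $JP=Q$. By~\eqref{S3} it follows that $J^2Q=P$, and that $J^2P=JQ=SJ^2SQ=SP$. Hence
\[
J^2(P\cap Q)=SP\cap P=(M\otimes\bar e)\cap(M\otimes e).
\]
The left side is a line, because $P\cap Q$ is spanned by $e\otimes e$. The right side has dimension $\dim M$ or $0$, according as $\bar e$ is proportional to $e$ or not. This is a contradiction.

So $\dim M=1$, and $\bar m=\varepsilon m$ with $\varepsilon^2=1$. Now $W$ is a non-zero scalar with $W^2=W^3$, so $W=1$ and $J=-WC=-\varepsilon$. From $J^3=1$ we get $\varepsilon=-1$, which is anticommutativity. Thus $J=1$, and~\eqref{Jacobi} for $t=t'=t''=m\otimes m$ is the Jacobi identity.
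\end{proof}

\section{Which subvarieties occur?}\label{Subvarieties}

It remains to decide which further identities $\V$ may satisfy. The answer is that it may satisfy exactly those which hold in all Lie algebras.

\begin{proposition}\label{Between}
A non-abelian variety $\V\subseteq\qLie$ has representable representations if and only if it contains $\Lie$. In that case $[X]\cong\gl(X)$.
\end{proposition}
\begin{proof}
In a quasi-Lie algebra, $xb=-bx$ and $(bb')x=b(b'x)-b'(bx)$. So a representation of $B$ on $X$ is determined by the map $B\to\gl(X)$ sending $b$ to $x\mapsto bx$, and this map is a morphism.

Suppose that $\V$ has representable representations. Let $Y$ be any vector space and put $X=Y\oplus Y$. The image $G$ of $[X]\to\gl(X)$ belongs to $\V$. As $m$ is a basis of $M$, Lemma~\ref{Square zero} shows that $G$ contains every endomorphism of square zero. Hence, for each $g\in\gl(Y)$, it contains
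\[
\left[\begin{pmatrix}0&g\\0&0\end{pmatrix},\begin{pmatrix}0&0\\1&0\end{pmatrix}\right]=\begin{pmatrix}g&0\\0&-g\end{pmatrix}.
\]
The block diagonal elements of $G$ thus form a subalgebra which maps onto $\gl(Y)$. So $\gl(Y)\in\V$ for all $Y$, and $\Lie\subseteq\V$ by the Poincar\'e--Birkhoff--Witt theorem.

Conversely, suppose that $\Lie\subseteq\V$. Then the Lie algebras $\gl(X)$ and $\gl(X)\ltimes X$ are in $\V$. Given $B\in\V$ and a morphism $f\colon B\to\gl(X)$, put $bx=-xb=f(b)x$. The map $(b,x)\mapsto(b,(f(b),x))$ embeds $B\ltimes X$ into $B\times(\gl(X)\ltimes X)$, so $B\ltimes X\in\V$. Hence $\Rep(B,X)\cong\Hom(B,\gl(X))$, naturally in $B$.
\end{proof}

Free quasi-Lie algebras differ from free Lie algebras by the squares of their elements; see Levine~\cite{Levine}. This suggests imposing that only some squares vanish.

\begin{example}\label{Counterexample}
Let $\kar(\K)=2$, and let $\U$ be the variety of quasi-Lie algebras which satisfy $(xy)(xy)=0$. It contains $\Lie$, so it has representable representations. We check that it is neither $\Lie$ nor $\qLie$.

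The algebra with basis $u$, $v$ whose only non-zero product of basis elements is $uu=v$ lies in $\U$ but not in $\Lie$. Next, take the commutative graded algebra with basis $a$, $b$, $c$, $d$, $w$, of degrees $1$, $1$, $2$, $3$, $4$, whose non-zero products of basis elements are
\[
ab=c,\qquad ac=d,\qquad bd=cc=w.
\]
On a triple of basis elements $x$, $x$, $y$, the Jacobi sum is $y(xx)=0$. The only triple of distinct basis elements of total degree at most $4$ is $a$, $b$, $c$, and there the sum is $0+w+w=0$. So this algebra is in $\qLie$. It is not in $\U$, because $(ab)(ab)=w$.

Thus $\U$ contradicts Proposition~5.1 and Theorem~6.1 of~\cite{GTVV} in characteristic~$2$. The proof given there applies a linearisation theorem for varieties of Lie algebras to varieties of quasi-Lie algebras, where it fails.
\end{example}

\section{Conclusion and further remarks}\label{Conclusion}

We can now assemble the classification.

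\begin{theorem}\label{Main}
Let $\V$ be a non-trivial variety of non-associative algebras over an infinite field $\K$. Then $\V$ has representable representations if and only if $\V=\Vect$ or $\Lie\subseteq\V\subseteq\qLie$.
\end{theorem}
\begin{proof}
In $\Vect$ every representation is zero, so $[X]=0$ will do. For all other varieties, combine Propositions~\ref{Inside qLie} and~\ref{Between}.
\end{proof}

\begin{corollary}\label{Three}
Let $\V$ as above have representable representations, as is the case when it is action representable. If $\kar(\K)\neq2$, then $\V$ is $\Vect$ or $\Lie$. In any characteristic, if $\V$ satisfies $xx=0$ or is defined by multilinear identities, then $\V$ is $\Vect$, $\Lie$ or $\qLie$.
\end{corollary}
\begin{proof}
Only the multilinear case needs an argument. In $\qLie$, a multilinear polynomial in $x_1$, \dots, $x_n$, $x$ can be rewritten as $\sum_{\sigma}c_\sigma\,x_{\sigma(1)}(\cdots(x_{\sigma(n)}x)\cdots)$. Let $Y$ be the free unital associative algebra on the $x_i$. Evaluating in $\gl(Y)\ltimes Y$, with $x_i$ acting by left multiplication and $x=1$, we see that the polynomial is an identity of $\Lie$ only if all $c_\sigma$ are zero. So every multilinear identity of $\Lie$ holds in $\qLie$.
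\end{proof}

\subsection{Finite fields}
We needed $\K$ to be infinite only to split identities into homogeneous components. Theorem~\ref{Main} therefore holds over any field, for those varieties whose identities are closed under taking homogeneous components.

\subsection{Several multiplications}
It is asked in~\cite[6.6]{GTVV} whether new examples arise when algebras have $n$ bilinear multiplications, and Mancini~\cite{Mancini} gives a negative answer in several cases. At the price of one more citation, the argument above settles this for every $n$ over an infinite field.

Let $M$ be spanned by all $2n$ products of $x$ and $y$, and assume that $M\neq0$. In Lemma~\ref{Square zero}, define each multiplication of $E$ through $\varphi$ in the same way, and note that an identity $u\circ_\alpha u=0$ implies $\alpha+\bar\alpha=0$. The rest of Sections~\ref{Degree three} and~\ref{Degree four} is unchanged. In place of Lemma~\ref{Line} we use~\cite[Theorem~5.7]{Davydov}, which implies the following: if $M\neq0$ is finite-dimensional and $\Phi$ is an invertible operator on $M\otimes M$ with $\Phi_{12}\Phi_{13}\Phi_{23}=\Phi_{23}\Phi_{12}$, then there is $e\neq0$ such that $\Phi(e\otimes v)=e\otimes v$ for all $v\in M$. This applies to $\Phi=W^{-1}$, and the dimension count in Proposition~\ref{Inside qLie} again gives $\dim M=1$. So in a variety with representable representations, all $n$ multiplications are scalar multiples of a single one, to which Theorem~\ref{Main} applies.

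\begin{thebibliography}{99}

\bibitem{BS}
S.~Baaj and G.~Skandalis, \emph{Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $C^*$-alg\`ebres}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 425--488.

\bibitem{BJK}
F.~Borceux, G.~Janelidze and G.~M.~Kelly, \emph{On the representability of actions in a semi-abelian category}, Theory Appl. Categ. \textbf{14} (2005), 244--286.

\bibitem{Davydov}
A.~A.~Davydov, \emph{Pentagon equation and matrix bialgebras}, Comm. Algebra \textbf{29} (2001), 2627--2650. Numbering as in arXiv:math/0001095.

\bibitem{DG}
V.~Dotsenko and X.~Garc\'ia-Mart\'inez, \emph{A characterisation of Lie algebras using ideals and subalgebras}, arXiv:2210.14550, 2022.

\bibitem{GTVV}
X.~Garc\'ia-Mart\'inez, M.~Tsishyn, T.~Van~der Linden and C.~Vienne, \emph{Algebras with representable representations}, Proc. Edinb. Math. Soc. \textbf{64} (2021), 555--573. Statements and numbering as in arXiv:2002.05924.

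\bibitem{GV}
X.~Garc\'ia-Mart\'inez and T.~Van~der Linden, \emph{A characterisation of Lie algebras via algebraic exponentiation}, Adv. Math. \textbf{341} (2019), 92--117.

\bibitem{Jacobson}
N.~Jacobson, \emph{Lie algebras}, Interscience, 1962.

\bibitem{Levine}
J.~Levine, \emph{Labeled binary planar trees and quasi-Lie algebras}, Algebr. Geom. Topol. \textbf{6} (2006), 935--948.

\bibitem{LR}
V.~Lomonosov and P.~Rosenthal, \emph{The simplest proof of Burnside's theorem on matrix algebras}, Linear Algebra Appl. \textbf{383} (2004), 45--47.

\bibitem{Mancini}
M.~Mancini, \emph{On the representability of actions of algebras with several bilinear multiplications}, arXiv:2611.02097, 2026.

\bibitem{Militaru}
G.~Militaru, \emph{Heisenberg double, pentagon equation, structure and classification of finite-dimensional Hopf algebras}, J. London Math. Soc. (2) \textbf{69} (2004), 44--64.

\bibitem{ZSSS}
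K.~A.~Zhevlakov, A.~M.~Slin'ko, I.~P.~Shestakov and A.~I.~Shirshov, \emph{Rings that are nearly associative}, Academic Press, 1982.

\end{thebibliography}

\end{document}
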